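\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem (Algom--Wang)}
\newcommand{\zero}{\mathbf 0}

\title{An elementary proof of arbitrarily slow decay\\ in the logarithmically averaged Sarnak conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algom and Wang proved that the logarithmic M\"obius averages of an observable of modulus one can tend to zero arbitrarily slowly, in a zero entropy system that satisfies the logarithmic Sarnak conjecture. We give a short proof from first principles. Starting from the constant sequence $1$, we change the sign on a greedily chosen sparse subset of $\{n:\mu(n)=-1\}$. The proof uses no invariant measures, no estimates in short intervals, and not even the prime number theorem.
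\end{abstract}

\section{Introduction}

A \emph{system} $(X,T)$ is a compact metric space with a continuous self-map. Let $\mu$ be the M\"obius function. Sarnak \cite{Sarnak} conjectured that every system of zero topological entropy satisfies
\begin{equation}\label{S}
\frac1N\sum_{n\le N}\mu(n)\,g(T^ny)\longrightarrow0
\qquad\text{for all }g\in C(X),\ y\in X.
\end{equation}
Here and below, such sums start at $n=1$. Tao \cite{Tao17} introduced the logarithmically averaged version
\begin{equation}\label{LS}
\frac1{\log N}\sum_{n\le N}\frac{\mu(n)\,g(T^ny)}{n}\longrightarrow0
\qquad\text{for all }g\in C(X),\ y\in X.
\end{equation}
By a \emph{rate} we mean a positive nonincreasing sequence $(\tau(n))_{n\ge1}$ tending to $0$.

\subsection*{Previous results}

In \cite{AW1}, Algom and Wang constructed, for each rate $\tau$, a zero entropy system satisfying \eqref{S} in which one of the averages in \eqref{S}, divided by $\tau(N)$, has positive $\limsup$. (That paper also treats weights other than $\mu$, which we do not consider.) They then proved the following result \cite[Theorem 1.1]{AW2}.

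\begin{known}
For every rate $\tau$ there are a zero entropy system $(X,T)$ satisfying \eqref{LS}, a point $x\in X$, and $f\in C(X)$ with $|f|\equiv1$, such that
\[
\liminf_{N\to\infty}\frac1{\tau(N)\log N}\sum_{n\le N}\frac{\mu(n)f(T^nx)}{n}>0 .
\]
\end{known}

Theirs is the only earlier proof that we know. Their system is the product of two skew products and a third subshift that switches between them. The lower bound comes from correlations of the Liouville and M\"obius functions along arithmetic progressions between consecutive cubes. Zero entropy is obtained from the variational principle. Property \eqref{LS}, and in fact \eqref{S}, is deduced from the measure complexity theorem of Huang, Wang and Ye \cite{HWY}, which rests on the short interval estimates of Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT}.

\subsection*{What is new}

Our contribution is a proof that needs none of these ingredients. It gives the whole theorem, in a slightly stronger form.

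\begin{theorem}\label{main}
For every rate $\tau$ there are a subshift $X\subset\{0,1\}^{\mathbb N_0}$, with left shift $T$, and a point $x\in X$, with the following properties.
\begin{enumerate}
\item[(a)] The function $f(y)=1-2y_0\in\{-1,1\}$ satisfies
\[
\frac1{\tau(N)\log N}\sum_{n\le N}\frac{\mu(n)f(T^nx)}{n}\longrightarrow+\infty .
\]
\item[(b)] $(X,T)$ has zero topological entropy.
\item[(c)] $(X,T)$ satisfies \eqref{LS}, and for each $g$ the convergence is uniform in $y$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:proof} contains the complete proof. From dynamics it uses only that the entropy of a subshift is the exponential growth rate of its number of words. From number theory it uses only unique factorization and the identity $\sum_{d\mid n}\mu(d)=0$ for $n>1$. Section~\ref{sec:cesaro} is a supplement: adding the prime number theorem, we recover \eqref{S} as well, and we replace the $\limsup$ in \cite[Theorem 1.1]{AW1} by a limit.

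The reason the proof is short is that every orbit of our system spends almost all of its time near \emph{one} fixed point. Every observable is then essentially constant along orbits, so no cancellation of $\mu$ in short intervals is needed. In the systems of \cite{AW2}, orbits move among many fixed points.

The ingredients are familiar. Sequences with growing gaps between their nonzero symbols occur in \cite{AW1,AW2}, where they drive the skew products. Forcing a correlation with $\mu$ by prescribing symbols on a thin set of positions is a known device; see for example \cite{DK,Kar,Pavlov}. Lemma~\ref{arith} is classical; see \cite{Tao10} for its first inequality and generalizations.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $B=\{n\ge1:\mu(n)=-1\}$.

\begin{lemma}\label{arith}
For every integer $N\ge1$,
\[
\Bigl|\sum_{n\le N}\frac{\mu(n)}n\Bigr|\le1
\qquad\text{and}\qquad
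2\sum_{b\in B,\ b\le N}\frac1b\ \ge\ \frac12\log N-1 .
\]
\end{lemma}

\begin{proof}
Summing $\sum_{d\mid n}\mu(d)$ over $n\le N$ gives $\sum_{d\le N}\mu(d)\lfloor N/d\rfloor=1$. Removing the floors changes the left side by at most $N-1$, since the term $d=1$ is unchanged. Dividing by $N$ gives the first inequality.

Every positive integer is a square times a squarefree number, so
\[
\log N\le\sum_{n\le N}\frac1n\le\Bigl(\sum_{k\ge1}\frac1{k^2}\Bigr)\sum_{n\le N}\frac{\mu(n)^2}n\le2\sum_{n\le N}\frac{\mu(n)^2}n .
\]
Since $2\cdot1_B=\mu^2-\mu$, the second inequality follows from this and the first.
\end{proof}

\paragraph{The system.}
Fix a nondecreasing function $q:\mathbb N_0\to\{1,2,\dots\}$ with
\begin{equation}\label{q}
q(n)\to\infty,\qquad q(n)\tau(n)\to0,\qquad q(n)/\log n\to0 .
\end{equation}
For example, take $q(0)=1$ and $q(n)=\bigl\lceil\min\{1/\tau(n),\log(n+1)\}^{1/2}\bigr\rceil$ for $n\ge1$. Let
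\[
X=\bigl\{y\in\{0,1\}^{\mathbb N_0}:\ j-i\ge q(i)\text{ whenever }i<j\text{ and }y_i=y_j=1\bigr\}.
\]
This set is closed and contains the zero sequence $\zero$. Also $TX\subset X$, because $q(i+1)\ge q(i)$.

\paragraph{Proof of (a).}
The set $B$ is infinite. Define $A=\{a_1<a_2<\cdots\}\subset B$ greedily by
\[
a_1=\min B,\qquad a_{k+1}=\min\{b\in B:\ b\ge a_k+q(a_k)\},
\]
and let $x=1_A$. Then $x\in X$. By the minimality of each $a_k$,
\begin{equation}\label{cover}
B\subset\bigcup_{a\in A}\,[a,\,a+q(a)).
\end{equation}
The interval $[a,a+q(a))$ contains $q(a)$ integers, each at least $a$. Hence
\[
\sum_{b\in B,\ b\le N}\frac1b\ \le\sum_{a\in A,\ a\le N}\frac{q(a)}a\ \le\ q(N)\sum_{a\in A,\ a\le N}\frac1a .
\]
Since $f(T^nx)=1-2\cdot1_A(n)$ and $\mu=-1$ on $A$, we have
\begin{equation}\label{flip}
\mu(n)f(T^nx)=\mu(n)+2\cdot1_A(n).
\end{equation}
Lemma~\ref{arith} now gives
\[
\sum_{n\le N}\frac{\mu(n)f(T^nx)}n
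=\sum_{n\le N}\frac{\mu(n)}n+2\sum_{a\in A,\ a\le N}\frac1a
\ \ge\ -1+\frac{\frac12\log N-1}{q(N)}
\ \ge\ \frac{\log N}{2q(N)}-2 .
\]
By \eqref{q}, this is at least $(\log N)/(4q(N))$ for all large $N$. The quantity in (a) is then at least $1/(4q(N)\tau(N))$, which tends to $+\infty$.

\paragraph{Proof of (b).}
Given an integer $L\ge1$, choose $m=m(L)$ with $q(m)\ge L$. By the definition of $X$,
\begin{equation}\label{sparse}
\text{each }y\in X\text{ has at most one 1 in any }L\text{ consecutive positions of }[m,\infty).
\end{equation}
Cover $[0,N)$ by $[0,m)$ and the next $\lceil N/L\rceil$ blocks of length $L$. Each block can be filled in at most $L+1$ ways. So there are at most $2^m(L+1)^{\lceil N/L\rceil}$ words $y_0\cdots y_{N-1}$ with $y\in X$, and the entropy is at most $\frac1L\log(L+1)$. Let $L\to\infty$.

\paragraph{Proof of (c).}
Fix $g\in C(X)$ and put
\[
\delta_N=\sup_{y\in X}\frac1N\sum_{n\le N}|g(T^ny)-g(\zero)| .
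\]
We first show that $\delta_N\to0$. Given $\varepsilon>0$, choose $r\ge1$ such that $|g(z)-g(\zero)|\le\varepsilon$ whenever $z\in X$ begins with $r$ zeros. Then, for all $y\in X$ and all $n$,
\[
|g(T^ny)-g(\zero)|\le\varepsilon+2\|g\|_\infty\,(y_n+\dots+y_{n+r-1}).
\]
By \eqref{sparse}, any $N$ consecutive coordinates of $y$ contain at most $m+\lceil N/L\rceil$ ones. Therefore
\[
\delta_N\le\varepsilon+2r\|g\|_\infty\,\frac{m+\lceil N/L\rceil}N .
\]
Letting $N\to\infty$, then $L\to\infty$, then $\varepsilon\to0$ gives $\delta_N\to0$.

Finally, by the first inequality of Lemma~\ref{arith} and partial summation,
\[
\Bigl|\sum_{n\le N}\frac{\mu(n)g(T^ny)}n\Bigr|
\le|g(\zero)|+\sum_{n\le N}\frac{|g(T^ny)-g(\zero)|}n
\le|g(\zero)|+\delta_N+\sum_{n<N}\frac{\delta_n}{n+1}.
\]
The right side does not depend on $y$, and it is $o(\log N)$ because $\delta_n\to0$. This completes the proof of Theorem~\ref{main}. \qed

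\section{Supplement: ordinary averages}\label{sec:cesaro}

The systems of \cite{AW2} also satisfy \eqref{S}, and so do ours. Put $M(N)=\sum_{n\le N}\mu(n)$. In this section we use the prime number theorem, in its classical equivalent form $M(N)=o(N)$. This input cannot be avoided, since it is the case $g=1$ of \eqref{S}.

\begin{proposition}
For every rate $\tau$, the system and point in Theorem~\ref{main} can be chosen so that, in addition, \eqref{S} holds uniformly in $y$ for each $g$, and
\[
\frac1{\tau(N)\,N}\sum_{n\le N}\mu(n)f(T^nx)\longrightarrow+\infty .
\]
\end{proposition}

\begin{proof}
Let $\eta(N)=\sup_{n\ge N}|M(n)|/n$. Then $\tau+\eta$ is a rate, and we run the construction with this rate. Thus \eqref{q} still holds for $\tau$, so (a)--(c) hold, and moreover $q(N)\eta(N)\to0$.

For $g\in C(X)$ and $y\in X$,
\[
\Bigl|\frac1N\sum_{n\le N}\mu(n)g(T^ny)\Bigr|\le|g(\zero)|\,\eta(N)+\delta_N\longrightarrow0 ,
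\]
which proves \eqref{S} uniformly in $y$.

There are at least $N-\sum_{k\ge2}N/k^2\ge N/3$ squarefree integers in $[1,N]$. By \eqref{cover} and the identity $2\cdot1_B=\mu^2-\mu$,
\[
2q(N)\,|A\cap[1,N]|\ \ge\ 2\,|B\cap[1,N]|\ \ge\ N/3-|M(N)| .
\]
Hence \eqref{flip} gives, for all large $N$,
\[
\frac1N\sum_{n\le N}\mu(n)f(T^nx)
=\frac{M(N)+2\,|A\cap[1,N]|}N
\ \ge\ \frac1{3q(N)}-2\eta(N)\ \ge\ \frac1{4q(N)} .
\]
Divide by $\tau(N)$ and use $q(N)\tau(N)\to0$.
\end{proof}

\end{document}
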